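\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
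\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of local constancy for $p$-adic pro-unipotent Kummer maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Betts proved that the $\bQ_p$-pro-unipotent Kummer map of a smooth variety over a finite extension of~$\bQ_p$ takes values in~$\rH^1_g$ and is locally constant modulo~$\rH^1_e$. We give a short proof which needs neither a comparison isomorphism for fundamental groups nor a $p$-adic monodromy theorem. The main point is that a unipotent local system on a disc becomes constant once its coefficients are extended to a sheaf version of~$\sB_\cris^{\varphi=1}$. Nearby points are therefore joined by a canonical, hence Galois-invariant, path over that ring.
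\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension~$K$ of~$\bQ_p$ and a smooth geometrically connected variety~$Y$ over~$K$. Two points $x,y\in Y(K)$ give fibre functors $\omega_x,\omega_y$ on the category of unipotent $\bQ_p$-local systems on~$Y_{\Kbar}$. We write $P(x,y)$ for the affine $\bQ_p$-scheme of $\otimes$-isomorphisms $\omega_x\to\omega_y$, and call its points \emph{paths}. The Galois group~$G_K$ acts on these schemes, respecting composition. For a basepoint $x_0\in Y(K)$, each $P(x_0,y)$ is a torsor under the pro-unipotent group $U=P(x_0,x_0)$, and its class defines the \emph{pro-unipotent Kummer map}
\[
j_p\colon Y(K)\to\rH^1(G_K,U(\bQ_p)).
\]

The analogous map with $\bQ_\ell$-coefficients, $\ell\ne p$, is locally constant. This is due to Kim and Tamagawa for curves~\cite{KT}, and to Betts in general \cite[Theorem~1.1]{Betts}. With $\bQ_p$-coefficients one has to pass to a quotient. Put $\sB_e=\sB_\cris^{\varphi=1}$. Let $\rH^1_g(G_K,U(\bQ_p))$ be the set of classes which become trivial in $\rH^1(G_K,U(\sB_\dR))$, and let $\rH^1_{g/e}(G_K,U(\bQ_p))$ be its quotient in which two classes are identified when they agree in $\rH^1(G_K,U(\sB_e))$. Our purpose is to give a simpler proof of the following result.

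\begin{thm}[{Betts \cite[Theorem~1.2]{Betts}}]\label{thm:main}
The map~$j_p$ takes values in $\rH^1_g(G_K,U(\bQ_p))$, and the induced map
\[
Y(K)\to\rH^1_{g/e}(G_K,U(\bQ_p))
\]
is locally constant in the $p$-adic topology.
\end{thm}

We also recover the refinement that this map is constant on closed polydiscs \cite[Remark~1.3]{Betts}; see Corollary~\ref{cor:polydisc}. Both statements come from the existence of invariant paths.

\begin{thm}\label{thm:paths}
Let $x,y\in Y(K)$.
\begin{enumerate}
\item\label{part:e} Suppose that $x=f(0)$ and $y=f(1)$ for a $K$-morphism~$f$ to~$Y^\an$ from a closed disc of radius $\rho>1$. Then $P(x,y)(\sB_e)^{G_K}\ne\emptyset$.
\item\label{part:dR} In all cases, $P(x,y)(\sB_\dR)^{G_K}\ne\emptyset$.
\end{enumerate}
\end{thm}

\begin{rmk}
Betts gave two proofs of Theorem~\ref{thm:main}. The one in his thesis~\cite{thesis} goes through semistable curves and the comparison theorem of Andreatta, Iovita and Kim~\cite{AIK}. The one in~\cite{Betts} constructs an \'etale--de Rham comparison isomorphism for fundamental groupoids from the logarithmic Riemann--Hilbert correspondence~\cite{DLLZ}, and then applies Shimizu's $p$-adic monodromy theorem for horizontal de Rham local systems~\cite{Shimizu}. He notes \cite[Remark~1.6]{Betts} that the first step can be shortened, since one only needs the universal unipotent local system to be de Rham; compare \cite{BL,DN}. The monodromy theorem is still needed on that route. The recent work \cite{DMY,Du} extends it to non-classical points, using the theory of $p$-adic differential equations.

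We use no monodromy theorem, even over a point, and we never need to know that~$U$ is de Rham. Accordingly, we do not reprove the comparison isomorphism \cite[Theorem~1.4]{Betts}, which has its own interest.
\end{rmk}

\subsubsection*{Method of proof}

For Theorem~\ref{thm:paths}\eqref{part:e} we use a pro-\'etale sheaf of rings~$\bB_e$. It is filtered by the order of the pole along $t=0$, with graded pieces $\bQ_p,\hO,\hO,\dots$. On a disc, the boundary map between consecutive pieces is differentiation. Since an overconvergent power series has a primitive, unique up to a constant, the overconvergent disc has $\rH^0(\bB_e)=\sB_e$ and $\rH^1(\bB_e)=0$. This gives parallel transport over~$\sB_e$ for all unipotent local systems at once.

For part~\eqref{part:dR} we first look for something weaker than an invariant path, namely an equivariant linear form $\cO(P(x,y))\to\sB_\dR$ sending~$1$ to~$1$. Such a form obviously exists for $y=x$, and a connection propagates its existence to every~$y$. We think of it as a measure of total mass~$1$ on the space of paths. Its barycentre is an invariant path.

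\begin{rmk}
The ingredients have precedents, and what we add is the way they are applied. The calculation on the disc is a low-degree variant of Le Bras's calculation of the pro-\'etale cohomology of discs and affine spaces by Kummer theory and the fundamental exact sequence \cite[\S3]{LeBras}; see also \cite{CN,CGLN}. Passing from acyclicity to paths is the familiar argument for unipotent connections on a residue disc, and Betts treats $\ell\neq p$ in the same spirit, by restricting to a one-dimensional disc \cite[\S2]{Betts}. Proposition~\ref{prop:rigidity} is a special case of the rigidity results of Liu and Zhu \cite[Theorem~1.5]{LZ}. We prove it by their idea of exploiting the connection, with a d\'evissage in place of their decompletion theory. Barycentres in Lie groups go back to Buser and Karcher \cite[Definition~8.1.4]{BK}; see~\cite{CDM} for free nilpotent groups.
\end{rmk}

\subsection{Notation}

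Varieties are separated. We write~$C$ for the completion of~$\Kbar$, fix a generator~$\epsilon$ of~$\bZ_p(1)$, and put $t=\log[\epsilon]$. Over~$C$ we use~$\epsilon$ to drop Tate twists. Radii of discs lie in~$p^\bQ$.

Sheaves and cohomology on a rigid space refer to the pro-\'etale site of~\cite{Scholze}. On this site $\hO$ is the completed structure sheaf, $\bZ_p$ means $\varprojlim\bZ/p^n$, and $\bQ_p=\bZ_p[1/p]$. All our $\bQ_p$-local systems have $\bZ_p$-lattices, and are viewed as modules over this sheaf~$\bQ_p$. Unadorned tensor products are over~$\bQ_p$.

Beyond the basic properties of the site and its period sheaves, we use four facts from $p$-adic Hodge theory, each stated where it is needed. They are the classical properties~\eqref{eq:fontaine} of~$\sB_e$, two local cohomology calculations of Scholze, \eqref{eq:HT} and~\eqref{eq:tate}, and the Hodge--Tate property of $\rH^1_\et(Y_{\Kbar},\bQ_p)$. No result of~\cite{Betts} is used.

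\section{The period sheaf \texorpdfstring{$\bB_e$}{Be}}\label{s:sheaf}

We begin by constructing~$\bB_e$ and its filtration. This amounts to the well-known relative fundamental exact sequence. A pointwise definition lets us deduce what we need from two facts about Fontaine's rings \cite[\S3.1 and Th\'eor\`eme~5.3.7]{Fontaine}:
\begin{equation}\label{eq:fontaine}
\sB_e\cap\sB_\dR^+=\bQ_p\qquad\text{and}\qquad t^{-1}\log[u]\in\sB_e,
\end{equation}
the latter for every compatible system $u=(u_0,u_1,\dots)$ of $p$-power roots of some $u_0\in1+p^2\cO_C$.

Let~$X$ be a smooth rigid space over~$C$. Its pro-\'etale site has a basis of affinoid perfectoid objects $S=\varprojlim S_i$, where the~$S_i$ are affinoid and the transition maps are finite \'etale and surjective. The ring $A^+=\hO^+(S)$ is the $p$-adic completion of $\varinjlim\cO^+(S_i)$, and $A=\hO(S)=A^+[1/p]$. The kernel of $\theta\colon W(A^{\flat+})\to A^+$ has a generator~$\xi$, and $\bB_\dR^+(S)$ is the $\xi$-adic completion of $W(A^{\flat+})[1/p]$. This ring is $t$-torsion-free and $t$-adically complete, with $\bB_\dR^+(S)/t=A$ and $\bB_\dR(S)=\bB_\dR^+(S)[1/t]$. For all this see \cite[\S4 and Theorem~6.5]{Scholze}.

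A point $s\in S(C)=\varprojlim S_i(C)$ gives a map $A\to C$, and so a $\sB_\dR$-algebra map $\bB_\dR(S)\to\sB_\dR$, written $b\mapsto b(s)$. We call the~$b(s)$ the \emph{values} of~$b$. Note that $S(C)\to S_i(C)$ is surjective.

\begin{defi}
Let $\bB_e(S)\subseteq\bB_\dR(S)$ consist of the sections all of whose values lie in~$\sB_e$. Since $C$-points lift along coverings, this defines a sheaf of $\sB_e$-algebras. Put $F_k=\bB_e\cap t^{-k}\bB_\dR^+$ for $k\geq0$, put $F_{-1}=0$, and write $\gr_k=F_k/F_{k-1}$.
\end{defi}

For a unit $u\in\cO(X)^\times$, let $\kappa(u)\in\rH^1(X,\bZ_p)$ be its Kummer class, the class of the torsor of compatible $p$-power roots of~$u$. We use the same symbol for its images in $\rH^1(X,\bQ_p)$ and $\rH^1(X,\hO)$.

\begin{prop}\label{prop:filtration}
\leavevmode
\begin{enumerate}
\item We have $\gr_0=\bQ_p$.
\item For $k\geq1$, the map $b\mapsto\theta(t^kb)$ identifies $\gr_k$ with~$\hO$. Each constant section $a\in C$ of~$\gr_k$ lifts to an element of $\sB_e\cap t^{-k}\sB_\dR^+$.
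\item For $k\geq0$, let
\[
\delta_k\colon\rH^0(X,\hO)=\rH^0(X,\gr_{k+1})\to\rH^1(X,\gr_k)
\]
be the boundary map of the extension $F_{k+1}/F_{k-1}$. Then $\delta_k(\log u)=\kappa(u)$ for all $u\in1+p^2\cO^+(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We first check that a section of $\bB_\dR^+(S)$ whose values are all zero is zero. Suppose that $a\in A^+$ vanishes on~$S(C)$, and choose $g\in\cO^+(S_i)$ congruent to~$a$ modulo~$p^n$. Then $|g|\leq|p^n|$ on $S_i(C)$, so $g\in p^n\cO^+(S_i)$ and $a\in p^nA^+$. As~$n$ is arbitrary, $a=0$. A section of $\bB_\dR^+(S)$ with zero values is thus~$t$ times another such section, and so vanishes.

Now let $b\in F_0(S)$. Its values lie in~$\bQ_p$ by~\eqref{eq:fontaine}, so they coincide with those of~$\theta(b)$. After scaling we may assume $\theta(b)\in A^+$. Choose $g\in\cO^+(S_i)$ congruent to~$\theta(b)$ modulo~$p^n$. The rational subdomains $\{|g-m|\leq|p^n|\}$, for integers $0\leq m<p^n$, are disjoint and contain all $C$-points of~$S_i$. They therefore form an open cover of~$S_i$, and $s\mapsto b(s)\bmod p^n$ comes from a section of $\bZ/p^n$ over~$S$. As~$n$ varies we get a section of $\bZ_p(S)$ with the same values as~$b$, hence equal to~$b$. The inclusion $\bQ_p\subseteq F_0$ is clear.

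(2) and (3). Let~$\mathcal U$ be the sheaf of compatible systems $u=(u_0,u_1,\dots)$ of $p$-power roots in~$\hO^+$ with $u_0\in1+p^2\hO^+$. Every such~$u_0$ has a system of roots pro-\'etale locally, because finite \'etale $A$-algebras descend to some~$S_i$ \cite[Lemma~7.5]{perfectoid}. For $u\in\mathcal U(S)$ we have $[u]-1\in(p,\xi)$, so the series for $\log[u]$ converges $p$-adically modulo each power of~$\xi$. It defines a homomorphism $\mathcal U\to\bB_\dR^+$ which commutes with taking values and satisfies $\theta(\log[u])=\log u_0$. By~\eqref{eq:fontaine} and~(1) we obtain a commutative diagram
\[
\begin{tikzcd}[column sep=large]
0\arrow[r]&\bZ_p(1)\arrow[r]\arrow[d,"\epsilon\mapsto1"]&\mathcal U\arrow[r,"u\mapsto u_0"]\arrow[d,"{t^{-1}\log[u]}"]&1+p^2\hO^+\arrow[r]\arrow[d,"\log"]&0\\
0\arrow[r]&\bQ_p\arrow[r]&F_1\arrow[r,"b\mapsto\theta(tb)"]&\hO\arrow[r]&0.
\end{tikzcd}
\]
Both rows are exact: the image of $F_1\to\hO$ is stable under~$p^{-1}$ and contains $\log(1+p^2\hO^+)=p^2\hO^+$. This identifies~$\gr_1$ with~$\hO$ and proves~(3) for $k=0$. Taking~$u$ constant shows that each $a\in C$ lifts to some $\beta_a\in\sB_e\cap t^{-1}\sB_\dR^+$.

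For $k\geq1$, the map $\gr_k\to\hO$ is injective by definition. Multiplying sections of~$F_1$ by $\beta_1^{k-1}$ shows that it is surjective and that constants lift. Finally, multiplication by~$\beta_1^k$ is a map of extensions $F_1\to F_{k+1}/F_{k-1}$, which is the inclusion $\bQ_p\to\hO$ on subobjects and the identity on quotients. Hence~$\delta_k$ is~$\delta_0$ followed by $\rH^1(X,\bQ_p)\to\rH^1(X,\hO)$.
\end{proof}

\section{Invariant paths in discs}\label{s:discs}

In this section we prove Theorem~\ref{thm:paths}\eqref{part:e}. Let~$D_r$ be the closed disc $|T|\leq r$ over~$C$. For a sheaf~$\mathcal F$ on some~$D_\rho$ with $\rho>1$, put
\[
\rH^q_\dagger(\mathcal F)=\varinjlim_{r\to1^+}\rH^q(D_r,\mathcal F).
\]
These groups have long exact sequences, and they commute with filtered colimits since~$D_r$ is a coherent object of its site \cite[Proposition~3.12]{Scholze}. Let $\cO^\dagger=\varinjlim_{r\to1^+}\cO(D_r)$. Termwise integration shows that $\rd\colon\cO^\dagger\to\cO^\dagger\rd T$ is surjective, with kernel~$C$.

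\subsection{Cohomology of the disc}

We need the following calculation \cite[Proposition~3.23 and Lemma~3.24]{survey}. For a smooth affinoid~$X$ over~$C$, there are identifications, compatible with restriction,
\begin{equation}\label{eq:HT}
\rH^0(X,\hO)=\cO(X)\quad\text{and}\quad\rH^1(X,\hO)=\Omega^1(X),\qquad\text{under which }\kappa(u)=\rd u/u.
\end{equation}
(The cited statement concerns direct images on the \'etale site. It gives~\eqref{eq:HT} because coherent sheaves on affinoids have no higher \'etale cohomology.)

\begin{lem}\label{lem:boundary}
For every $k\geq0$, the map $\delta_k\colon\cO^\dagger\to\rH^1_\dagger(\gr_k)$ is surjective, and its kernel is contained in~$C$.
\end{lem}

\begin{proof}
Any $g\in\cO(D_r)$ can be written as $p^{-N}\log u$ with $u=\exp(p^Ng)\in1+p^2\cO^+(D_r)$. By Proposition~\ref{prop:filtration}(3) and~\eqref{eq:HT}, the image of~$\delta_k(g)$ in $\rH^1(D_r,\hO)$ is therefore~$\rd g$. This proves everything except the surjectivity of~$\delta_0$, which is Kummer theory.

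A $\bZ_p$-torsor on~$D_r$ which is trivial modulo every~$p^n$ is trivial, since an inverse limit of non-empty finite sets is non-empty. As $\cO(D_r)$ is a principal ideal domain, it follows that $\rH^1(D_r,\bZ_p)$ injects into $\varprojlim_n\cO(D_r)^\times/(\cO(D_r)^\times)^{p^n}$. So a class $c\in\rH^1(D_r,\bZ_p)$ is determined by units~$u_n$ with $u_{n+1}=u_nv_n^{p^n}$ for further units~$v_n$. Since~$C^\times$ is divisible, we may assume $u_n(0)=v_n(0)=1$.

Choose $1<s<r$. A unit $v=1+\sum_{i\geq1}a_iT^i$ on~$D_r$ has $|a_i|r^i<1$ for all~$i$, so $|v-1|\leq s/r$ on~$D_s$. Thus $v^{p^m}\to1$ on~$D_s$, uniformly in~$v$, and the products $w_n=\prod_{m\geq n}v_m^{p^{m-n}}$ converge there. The unit $u=u_nw_n^{p^n}$ is independent of~$n$, so $c|_{D_s}=\kappa(u)$. We also have $|u-1|\leq s/r$, so $u^{p^N}\in1+p^2\cO^+(D_s)$ for large~$N$. Hence $c|_{D_s}=\delta_0(p^{-N}\log u^{p^N})$ in $\rH^1(D_s,\bQ_p)$. Inverting~$p$ finishes the proof.
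\end{proof}

\begin{prop}\label{prop:acyclic}
We have $\rH^0_\dagger(\bB_e)=\sB_e$ and $\rH^1_\dagger(\bB_e)=0$.
\end{prop}

\begin{proof}
Let $b\in\rH^0_\dagger(F_{k+1})$ with $k\geq0$. Its image in $\rH^0_\dagger(\gr_{k+1})$ is killed by~$\delta_k$, so is constant. By Proposition~\ref{prop:filtration}(2), we can subtract an element of~$\sB_e$ to bring~$b$ into $\rH^0_\dagger(F_k)$. Repeating this, we reach $\rH^0_\dagger(F_0)=\bQ_p$. Since $\bB_e=\varinjlim F_k$, the first claim follows.

For the second, we show by induction that $\rH^1_\dagger(F_k)\to\rH^1_\dagger(F_{k+1})$ is zero. This is clear for $k=-1$. If it holds for $k-1$, then $\rH^1_\dagger(F_k)\to\rH^1_\dagger(\gr_k)$ is injective. The surjection~$\delta_k$ is the composite of this injection with the boundary map $\rH^0_\dagger(\gr_{k+1})\to\rH^1_\dagger(F_k)$. So that boundary map is surjective, which is the claim for~$k$.
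\end{proof}

\subsection{Parallel transport}

\begin{proof}[Proof of Theorem~\ref{thm:paths}\eqref{part:e}]
For a unipotent local system~$\bL$ on~$Y_{\Kbar}$, put
\[
\Phi(\bL)=\rH^0_\dagger(f^*\bL\otimes\bB_e).
\]
By Proposition~\ref{prop:acyclic} and induction on the rank, $\rH^1_\dagger(f^*\bL\otimes\bB_e)=0$. So~$\Phi$ is exact. Taking values at the points~$0$ and~$1$ of the disc gives natural $\sB_e$-linear maps
\[
\omega_x(\bL)\otimes\sB_e\xleftarrow{\ \mathrm{ev}_0\ }\Phi(\bL)\xrightarrow{\ \mathrm{ev}_1\ }\omega_y(\bL)\otimes\sB_e.
\]
For $\bL=\bQ_p$ both are the identity of~$\sB_e$, so by the five-lemma both are isomorphisms for every~$\bL$. They are compatible with the products $\Phi(\bL)\times\Phi(\bL')\to\Phi(\bL\otimes\bL')$, since taking values is multiplicative. Therefore $\gamma=\mathrm{ev}_1\circ\mathrm{ev}_0^{-1}$ is an element of $P(x,y)(\sB_e)$.

An element $\sigma\in G_K$ acts on the adic spaces~$D_r$ and~$Y_C^\an$, commuting with~$f$ and fixing the points~$0$ and~$1$. It permutes $C$-points and acts on values through its action on~$\sB_\dR$, which preserves~$\sB_e$. Hence it preserves~$\bB_e$, and pullback gives a $\sigma$-semilinear bijection $\Phi(\bL)\to\Phi(\sigma^*\bL)$ compatible with~$\mathrm{ev}_0$ and~$\mathrm{ev}_1$. This says that $\sigma(\gamma)=\gamma$.
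\end{proof}

\begin{rmk}
For $\ell\ne p$, a unit on~$D_r$ with value~$1$ at the origin has $\ell^n$th roots by the binomial series. So $\rH^1_\dagger(\bQ_\ell)=0$, and the same proof with~$\bQ_\ell$ in place of~$\bB_e$ gives the invariant paths needed for the $\ell$-adic theorem.
\end{rmk}

\section{Invariant de Rham paths}\label{s:dR}

We turn to Theorem~\ref{thm:paths}\eqref{part:dR}. This section is independent of the previous two.

\subsection{Moving an invariant vector}

Let $W=\Sp(R)$ be a \emph{toric} affinoid over~$K$, meaning one with a map to $\Sp K\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$ which is a composite of rational embeddings and finite \'etale maps. Scholze's sheaf $\cO\bB_\dR$ is a filtered $\cO_W$-algebra with a $\bQ_p$-linear connection satisfying $\nabla(\Fil^j)\subseteq\Fil^{j-1}\otimes_{\cO_W}\Omega^1_W$. Its graded pieces~$\gr^j$ are $\hO$-modules, and $\gr^j=\gr^0(j)$. On a classical point, $\cO\bB_\dR=\bB_\dR$. By \cite[Proposition~6.16(ii)]{Scholze},
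\begin{equation}\label{eq:tate}
\rH^0(W,\gr^0)=R,\qquad\rH^1(W,\gr^0)=R\cdot\log\chi,\qquad\rH^q(W,\gr^j)=0\ \text{ for all other }(q,j).
\end{equation}
Here~$\chi$ is the cyclotomic character, and $R\cdot\log\chi$ is free of rank one.

For a local system~$\bL$ on~$Y$ and a closed point~$z$ with residue field~$K(z)$, write $\sD_\dR(\bL_z)=(\bL_{\bar z}\otimes\sB_\dR)^{G_{K(z)}}$. This is a finite-dimensional $K(z)$-vector space.

\begin{prop}[{cf.\ \cite[Theorem~1.5]{LZ}}]\label{prop:rigidity}
Let~$\bL$ be a $\bQ_p$-local system on~$Y$ which is an iterated extension of pullbacks of Hodge--Tate representations of~$G_K$, and let $\eta\colon\bL\to\bQ_p$ be a morphism. If $\eta_z\colon\sD_\dR(\bL_z)\to K(z)$ is surjective for one closed point~$z$, then it is surjective for all of them.
\end{prop}

\begin{proof}
The space~$Y^\an$ is connected and is covered by connected toric affinoids \cite[Lemma~5.2]{Scholze}. Any two of these which meet share a classical point. It is therefore enough to compare the classical points~$z$ of one such affinoid $W=\Sp(R)$.

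If~$V$ is a Hodge--Tate representation, then $V\otimes\hO$ is a direct sum of twists~$\hO(i)$, already on~$\Sp(K)$. So $V\otimes\gr^j$ is the sum of the corresponding~$\gr^{i+j}$. For integers $a<b$, the sheaf of $R$-modules
\[
\cQ^{a,b}=\bL\otimes(\Fil^a\cO\bB_\dR/\Fil^b\cO\bB_\dR)
\]
is thus a finite iterated extension of sheaves~$\gr^j$. The same holds, compatibly, for the analogous sheaf~$\cQ^{a,b}_z$ on~$z$. Applying~\eqref{eq:tate} to~$W$ and to~$z$, we get two conclusions.
\begin{enumerate}
\item[(i)] The complex $\RG(W,\cQ^{a,b})$ is perfect over~$R$, and restriction gives a quasi-isomorphism
\[
\RG(W,\cQ^{a,b})\otimes^{\mathbf L}_RK(z)\xrightarrow{\ \sim\ }\RG(z,\cQ^{a,b}_z).
\]
Indeed, both assertions hold for each~$\gr^j$, and they pass to extensions.
\item[(ii)] For $|j|\gg0$, the sheaf $\bL\otimes\gr^j$ has no cohomology on~$W$ or on~$z$. So the natural maps identify the modules $M^q=\rH^q(W,\cQ^{a,b})$ for all $a\ll0\ll b$, and likewise on~$z$.
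\end{enumerate}

The sheaf~$\Omega^1_W$ is free, so by~(ii) the map $\nabla\colon\cQ^{a,b}\to\cQ^{a-1,b-1}\otimes_{\cO_W}\Omega^1_W$ induces a connection on each~$M^q$. A finite module with connection over a smooth affinoid algebra in characteristic~$0$ is projective, by the standard argument on completed local rings \cite[Proposition~8.8]{Katz}. All the~$M^q$ being projective, (i) gives
\[
M^0\otimes_RK(z)=\rH^0(z,\cQ^{a,b}_z)=\bigl(\bL_{\bar z}\otimes t^a\sB_\dR^+/t^b\sB_\dR^+\bigr)^{G_{K(z)}}\qquad(a\ll0\ll b).
\]
Taking the limit over~$b$ and then the union over~$a$ identifies this space with $\sD_\dR(\bL_z)$.

For the local system~$\bQ_p$, the module~$M^0$ is~$R$. So~$\eta$ induces a horizontal map $M^0\to R$ whose fibre at~$z$ is~$\eta_z$. Its cokernel carries a connection, hence is projective, and has constant rank because~$W$ is connected. The cokernel thus vanishes at every~$z$ or at none.
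\end{proof}

\subsection{Barycentres}

Let $G=\varprojlim G_n$ be a finitely generated pro-unipotent group over~$\bQ_p$, where~$G_n$ is the maximal quotient of nilpotency class at most~$n$. Let~$P$ be a right $G$-torsor, and $P_n$ the induced $G_n$-torsor. Suppose that~$B$ is a $\bQ_p$-algebra and that $\mu\colon\cO(P)\to B$ is a $\bQ_p$-linear map with $\mu(1)=1$. Extending~$\mu$ $B$-linearly and applying it to coordinates, we can take the ``integral'' $\int h\,\rd\mu$ of any morphism~$h$ from~$P_B$ to a finite free $B$-module. For $\gamma\in P_n(B)$, put
\[
m_n(\gamma)=\int\log(\gamma^{-1}g_n)\,\rd\mu(g)\in\Lie(G_n)\otimes B,
\]
where~$g_n$ is the image in~$P_n$ of the variable point~$g$ of~$P$.

\begin{lem}\label{lem:barycentre}
There is a unique $\gamma=(\gamma_n)\in P(B)$ such that $m_n(\gamma_n)=0$ for all~$n$.
\end{lem}

\begin{proof}
We show by induction that~$m_n$ has exactly one zero~$\gamma_n$, and that it lifts~$\gamma_{n-1}$. The case $n=0$ is trivial. Let $Z=\ker(G_n\to G_{n-1})$, a central vector group. Modulo $\Lie(Z)\otimes B$ the function~$m_n$ reduces to~$m_{n-1}$, so any zero of~$m_n$ lifts~$\gamma_{n-1}$. The lifts~$\gamma$ of~$\gamma_{n-1}$ form a non-empty torsor under~$Z(B)$, and each has $m_n(\gamma)\in\Lie(Z)\otimes B$. Since~$Z$ is central and $\mu(1)=1$,
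\[
m_n(\gamma z)=m_n(\gamma)-\log z\qquad\text{for }z\in Z(B).
\]
So exactly one lift is a zero of~$m_n$.
\end{proof}

We call~$\gamma$ the \emph{barycentre} of~$\mu$. If a group acts compatibly on $G$, $P$ and~$B$, and~$\mu$ is equivariant, then each~$m_n$ is equivariant. By uniqueness, the barycentre is then invariant.

\begin{proof}[Proof of Theorem~\ref{thm:paths}\eqref{part:dR}]
We recall the usual description of the dual of $\cO(P(x,y))$ \cite[\S2]{Kim}. The profinite group $\Delta=\pi_1^\et(Y_{\Kbar},\bar x)$ is topologically finitely generated, and the point~$x$ gives a splitting $\pi_1^\et(Y,\bar x)=\Delta\rtimes G_K$. This group acts on $\bZ_p[\![\Delta]\!]$ by $(\delta,\sigma)\cdot a=\delta\sigma(a)$, preserving the closed powers~$I^k$ of the augmentation ideal. The representation $(\bZ_p[\![\Delta]\!]/I^{n+1})[1/p]$ defines a local system~$\bE_n$ on~$Y$, with an augmentation $\eta\colon\bE_n\to\bQ_p$. There is a $G_K$-equivariant identification
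\[
\cO(P(x,y))=\varinjlim_n(\bE_{n,\bar y})^\vee,
\]
under which the constant function~$1$ corresponds to~$\eta$.

The graded piece $(I^k/I^{k+1})[1/p]$ has trivial $\Delta$-action, and is a quotient of the $k$th tensor power of $\rH^1_\et(Y_{\Kbar},\bQ_p)^\vee$. The representation $\rH^1_\et(Y_{\Kbar},\bQ_p)$ is Hodge--Tate~\cite{Faltings}, and this property passes to duals, tensor products and quotients. So Proposition~\ref{prop:rigidity} applies to~$\bE_n$. The map~$\eta_x$ is surjective, because $1\in\bE_{n,\bar x}$ is fixed by~$G_K$. It follows that
\[
\Sigma_n=\{e\in\sD_\dR(\bE_{n,y}):\eta_y(e)=1\}
\]
is non-empty for every~$n$. The~$\Sigma_n$ are finite-dimensional affine spaces over~$K$ with affine transition maps. They therefore satisfy the Mittag-Leffler condition, and their inverse limit is non-empty. An element of the limit is a $G_K$-equivariant linear map $\mu\colon\cO(P(x,y))\to\sB_\dR$ with $\mu(1)=1$. Its barycentre lies in $P(x,y)(\sB_\dR)^{G_K}$.
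\end{proof}

\section{Local constancy modulo \texorpdfstring{$\rH^1_e$}{H1e}}\label{s:main}

It remains to translate invariant paths into statements about cocycles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $y\in Y(K)$ choose $\gamma_y\in P(x_0,y)(\bQ_p)$, so that~$j_p(y)$ is represented by $c_y(\sigma)=\gamma_y^{-1}\sigma(\gamma_y)$. Let~$B$ be~$\sB_\dR$ or~$\sB_e$. If $\gamma\in P(x,y)(B)$ is invariant, then $g=\gamma_y^{-1}\gamma\gamma_x\in U(B)$ satisfies
\[
c_x(\sigma)=g^{-1}c_y(\sigma)\sigma(g)\qquad\text{for all }\sigma\in G_K.
\]
So $j_p(x)$ and~$j_p(y)$ agree in $\rH^1(G_K,U(B))$. Taking $x=x_0$ and using Theorem~\ref{thm:paths}\eqref{part:dR}, we find that every~$j_p(y)$ lies in~$\rH^1_g$.

Now fix $x\in Y(K)$. By smoothness, $x$ is the origin of an open unit polydisc $V\subseteq Y^\an$. For $y\in V(K)$, the formula $f(T)=Ty$ defines a map to~$V$ from a closed disc of some radius $\rho>1$, with $f(0)=x$ and $f(1)=y$. By Theorem~\ref{thm:paths}\eqref{part:e}, the classes $j_p(x)$ and~$j_p(y)$ agree in $\rH^1(G_K,U(\sB_e))$. The map to~$\rH^1_{g/e}$ is thus constant on the neighbourhood~$V(K)$ of~$x$.
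\end{proof}

An approximation argument extends this to closed polydiscs.

\begin{cor}\label{cor:polydisc}
For any $K$-morphism $V\to Y^\an$ from a closed polydisc, the induced map $V(K)\to\rH^1_{g/e}(G_K,U(\bQ_p))$ is constant.
\end{cor}

\begin{proof}
By restricting to the line through two points, it suffices to compare~$f(0)$ and~$f(1)$ for a morphism $f\colon\Sp K\langle T\rangle\to Y^\an$. By the Jouanolou--Thomason device \cite[Proposition~4.4]{Weibel}, the smooth separated variety~$Y$ admits a torsor $Y'\to Y$ under a vector bundle with~$Y'$ affine. Such torsors are trivial over affinoids, so~$f$ lifts to~$Y'^{\,\an}$. The lift is a solution in $K\langle T\rangle$ of the polynomial equations defining~$Y'$.

Bosch's version of Artin approximation~\cite{Bosch} says that any such solution is a uniform limit of solutions in overconvergent power series over~$K$. So there are morphisms~$f'$ to~$Y^\an$, each defined on a disc of some radius greater than~$1$, with $f'(0)$ and~$f'(1)$ arbitrarily close to $f(0)$ and~$f(1)$. The points $f'(0)$ and~$f'(1)$ have the same image in~$\rH^1_{g/e}$ by Theorem~\ref{thm:paths}\eqref{part:e}. By Theorem~\ref{thm:main}, so do $f(0)$ and~$f(1)$.
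\end{proof}

\end{document}
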